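\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\ep{\varepsilon}
\def\ga{\gamma}
\def\La{\Lambda}
\def\na{\nabla}
\def\p{\partial}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Critical equation with a repulsive Hardy potential]
{Symmetry and asymmetry for the critical equation with a repulsive Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

This paper is about smooth solutions of
\begin{equation}\label{1.1}
\Delta u+\frac{c}{|x|^2}u+u^{(n+2)/(n-2)}=0,\qquad u>0\quad\mbox{in }\R^n\setminus\{0\},
\end{equation}
where $n\ge3$ and $c\in\R$. For $c=0$ they were classified by Caffarelli, Gidas and Spruck \cite{CGS}. V\'eron asked whether, for $c\ne0$, every solution is radial about the origin; see \cite{JLX}. Jin, Li and Xu \cite{JLX} proved that the answer is yes for $c>0$ and no for $c<-(n-2)/4$, and left open the interval $-(n-2)/4\le c<0$. Musso and Wei \cite{MW} then constructed non-radial solutions for every $c<0$ when $n\ge5$. As far as we know, the question has remained open in dimensions three and four. Our first result answers it in all dimensions.

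Throughout the paper
$$
N=n-1,\quad m=\frac{n-2}2,\quad p=\frac{n+2}{n-2},\quad q=p+1 .
$$
Two solutions are called equivalent if they differ by an orthogonal transformation, a dilation $u\mapsto\lambda^mu(\lambda\,\cdot)$ and possibly the Kelvin transform.

\begin{Theorem}\label{T1.1}
For every $n\ge3$ and every $c<0$, equation \eqref{1.1} has uncountably many inequivalent non-radial solutions, each satisfying $u(\lambda x)=\lambda^{-m}u(x)$ for some $\lambda>1$. Hence, for $c\neq0$, all solutions of \eqref{1.1} are radial if and only if $c>0$.
\end{Theorem}

These solutions are comparable to $|x|^{-m}$ and do not become radial as $x\to0$. So the asymptotic symmetry theorem of \cite{CGS} fails for every $c<0$.

We work on the cylinder $M=\R\times\Sp^N$. Put
$$
\ga=-c,\qquad \La=m^2+\ga,\qquad \mu=(p-1)\La=n-2+\frac{4\ga}{n-2},
$$
and write $u(x)=|x|^{-m}v(t,\theta)$ with $t=-\log|x|$, $\theta=x/|x|$. Then \eqref{1.1} becomes
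\begin{equation}\label{1.2}
-\Delta v+\La v=v^p,\qquad v>0\quad\mbox{on }M,
\end{equation}
and the interval left open in \cite{JLX} is $N-1<\mu\le N$. In this interval the constant solution is stable in the non-radial directions, but Fowler's periodic solutions of long period are not. We obtain non-radial solutions by bifurcation from the Fowler family, with $c$ fixed.

Bidaut-V\'eron and V\'eron \cite[Section 4]{BV} proposed to look for rotating solutions
\begin{equation}\label{1.3}
v(t,\theta)=\omega(e^{tA}\theta),\qquad A\ \mbox{a skew-symmetric $n\times n$ matrix},
\end{equation}
and the existence of solutions of the form suggested there is the second problem left open in \cite{JLX}. We write $\|A\|$ for the operator norm.

\begin{Theorem}\label{T1.2}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] If $c<-(n-2)/4$, there is $a_0>0$ such that, whenever $0<\|A\|<a_0$, \eqref{1.2} has a solution of the form \eqref{1.3} with $v_t\not\equiv0$.
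\item[(ii)] If $-(n-2)/4\le c<0$ and $\|A\|\le3/2$, every solution of the form \eqref{1.3} is constant.
\item[(iii)] There is $\ga_1=\ga_1(n)>0$ such that, if $-\ga_1<c<0$, every solution of the form \eqref{1.3} is constant, whatever $A$ is.
\end{enumerate}
\end{Theorem}

Thus $-(n-2)/4$ is the exact threshold for rotating solutions with $\|A\|\le3/2$. For $A=0$, (ii) is a case of the rigidity theorem of \cite{BV,GS}, and our proof extends their integral method.

We next consider finite energy solutions, that is, $u\in D^{1,2}(\R^n)$, or equivalently $v\in H^1(M)$. Terracini \cite{T} classified the radial ones and found non-radial ones for sufficiently negative $c$. Dancer, Gladiali and Grossi \cite{DGG} found branches bifurcating from the radial solution at a discrete set of values of $c$; see also \cite{BCG}. The recent cone minimization theorem of Le \cite{Le} gives a non-radial solution for every $c<-m^2(n+1)/(n-1)$, a condition that reads $c<-1/2$ for $n=3$ and $c<-5/3$ for $n=4$. The solutions of Musso and Wei have finite energy. We show that their theorem is true in dimension four and false in dimension three. Let $S$ be the best constant in $S\|u\|_q^2\le\|\na u\|_2^2$ on $\R^n$, and let $\sigma=S^{n/2}$.

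\begin{Theorem}\label{T1.3}
\begin{enumerate}
\item[(i)] Let $n\ge4$ and $c<0$. For every sufficiently large integer $k$, \eqref{1.1} has a non-radial finite energy solution $u_k$ with
$k\sigma<\int_{\R^n}u_k^q<(k+1)\sigma$.
\item[(ii)] Let $n=3$. There is $\ga_0>0$ such that, for $-\ga_0<c<0$, every finite energy solution of \eqref{1.1} is a dilation of
$$
(3\alpha^2)^{1/4}\,|x|^{(\alpha-1)/2}\,(1+|x|^{2\alpha})^{-1/2},\qquad \alpha=\sqrt{1-4c}.
$$
\end{enumerate}
In particular, non-radial finite energy solutions exist for all $c<0$ if and only if $n\ge4$.
\end{Theorem}

For (i) we take from \cite{MW} the configuration of $k$ bubbles on a circle. In place of a finite dimensional reduction we use a mountain pass argument, in a cone of monotone functions (compare \cite{BCG,Le}). For (ii) we use an identity of Obata's type \cite{O}, in a form modelled on that of Dolbeault, Esteban and Loss \cite{DEL}. For $c<0$ this identity has the wrong sign, but together with the three dimensional embedding $H^2\subset C^0$ it rules out concentration. The proof ends with a Kazdan--Warner identity \cite{KW}. A balance identity is used in a similar way in \cite{Le} for the H\'enon equation, under an assumed bound on the amplitude; here no bound on the amplitude or the energy is assumed.

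\begin{Remark}
The numbers $\ga_0$ and $\ga_1$ come from compactness arguments, and we do not determine their best values. In particular, we do not know whether the restriction on $\|A\|$ in Theorem \ref{T1.2}(ii) can be removed.
\end{Remark}

Theorems \ref{T1.1} and \ref{T1.2} are proved in Section 2, and Theorem \ref{T1.3} in Section 3.

\section{\bf Singular solutions and V\'eron's question}

\subsection{Some preliminary results}

The radial solutions of \eqref{1.2} are the positive solutions of $w''=\La w-w^p$ on $\R$. Let $s_0=\La^{1/(p-1)}$ and $s_1=(q\La/2)^{1/(p-1)}$. Up to translation, these solutions are the constant $s_0$, the homoclinic solution
$$
W(t)=s_1\cosh^{-m}(\sqrt\La\,t/m),
$$
and the Fowler solutions $w_s$, $s_0<s<s_1$, determined by $w_s(0)=s$, $w_s'(0)=0$. The function $w_s$ is even and periodic, and its half period $\ell_s$ is analytic in $s$. Moreover $w_s'<0$ on $(0,\ell_s)$, $w_s''(\ell_s)>0$, and
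\begin{equation}\label{2.1}
(w_s')^2=\La w_s^2-\tfrac2q w_s^{q}-h_s\quad\mbox{with a constant }h_s>0.
\end{equation}
As $s\to s_0$ we have $w_s\to s_0$ and $\ell_s\to\pi/\sqrt\mu$. As $s\to s_1$ we have $w_s\to W$ locally uniformly and $\ell_s\to\infty$.

We use the following results of \cite{CGS}. The positive solutions of $-\Delta U=U^p$ in $\R^n$ are the bubbles, that is, the translates and dilations of $(n(n-2))^{m/2}(1+|x|^2)^{-m}$. For $\ga=0$, a solution of \eqref{1.2} is either independent of $\theta$ or corresponds to a bubble, and in the latter case it tends to zero as $t\to\pm\infty$.

\begin{Lemma}\label{L2.1}
Let $0\le\ga\le1$. If a solution $v$ of \eqref{1.2} has no strict local maximum in the geodesic ball $B_r(x)\subset M$, then $v(x)\le C(n,r)$.
\end{Lemma}

\begin{proof}
Suppose that $v_j(x_j)\to\infty$ for such solutions. Let $y_j$ maximize $(r/2-d(x_j,y))^mv_j(y)$ on $\overline{B_{r/2}(x_j)}$. In normal coordinates at $y_j$, the functions $v_j(y_j)^{-1}v_j(v_j(y_j)^{-1/m}\,\cdot)$ equal $1$ at the origin and are at most $2^m$ on balls whose radii tend to infinity. A subsequence converges in $C^2_{loc}$ to a bubble. A bubble has a non-degenerate maximum, so $v_j$ has a strict local maximum in $B_r(x_j)$ for large $j$. This is a contradiction.
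\end{proof}

\subsection{Proof of Theorem \ref{T1.1}: Bifurcation from the Fowler solutions}

Let $L_s=-d^2/dt^2+\La-pw_s^{p-1}$ on $(0,\ell_s)$. Denote by $\lambda(s)$ the first eigenvalue of $L_s+N$ under the mixed conditions $f'(0)=f(\ell_s)=0$.

\begin{Lemma}\label{L2.2}
Let $0<\ga\le(n-2)/4$.
\begin{enumerate}
\item[(a)] $L_s+2n$ is positive definite under the Neumann conditions, and hence under the mixed conditions.
\item[(b)] The function $\lambda$ has an isolated zero $s_*\in(s_0,s_1)$ at which it changes sign.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\kappa=q/2$, so that $\kappa^2-1=N/m^2$. By \eqref{2.1},
\begin{equation}\label{2.2}
L_sw_s^\kappa=-\frac{N\La}{m^2}w_s^\kappa+\kappa(\kappa-1)h_sw_s^{\kappa-2}.
\end{equation}
Pairing with the first Neumann eigenfunction shows that the first Neumann eigenvalue of $L_s$ exceeds $-N\La/m^2$. Since $N\La/m^2\le N^2/(n-2)<2n$, (a) follows.

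As $s\to s_0$,
$$
\lambda(s)\to\frac\mu4-\mu+N>0,
$$
because $\mu\le N$. Identity \eqref{2.2} also holds for $W$, with $h_s$ replaced by $0$. Using truncations of $W^\kappa$ as test functions, we get
$$
\limsup_{s\to s_1}\lambda(s)\le N-\frac{N\La}{m^2}=-\frac{N\ga}{m^2}<0 .
$$
After rescaling the interval, $\lambda(s)$ is a simple eigenvalue of an analytic family, so it is analytic in $s$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
The last assertion follows from the first and \cite[Theorem 1.1(ii)]{JLX}. We prove the first.

{\it Case 1: $0<\ga\le(n-2)/4$.} Let $\mathcal X$ and $\mathcal Y$ be the spaces of $C^{2,1/2}$ and $C^{0,1/2}$ functions $V(\tau,\theta)$ on $M$ which depend on $\theta$ only through $\theta_n$ and satisfy
$$
V(-\tau,\theta)=V(\tau,\theta),\qquad V(\tau+2,\theta)=V(\tau,-\theta).
$$
For positive $V\in\mathcal X$ and $\ell>0$ put
$$
F(V,\ell)=-\ell^{-2}V_{\tau\tau}-\Delta_{\Sp^N}V+\La V-V^p\in\mathcal Y .
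$$
If $F(V,\ell)=0$, then $v(t,\theta)=V(t/\ell,\theta)$ is a $4\ell$-periodic solution of \eqref{1.2}. One family of zeros is $(V_s,\ell_s)$, with $V_s(\tau)=w_s(\ell_s\tau)$.

Expand $V\in\mathcal X$ in zonal spherical harmonics, and consider the coefficient of degree $j$ on $0\le\tau\le1$. It satisfies the Neumann conditions if $j$ is even and the mixed conditions if $j$ is odd. Let $f_s$ be the eigenfunction belonging to $\lambda(s)$, written in the variable $\tau$ and normalized by $f_s(0)=1$. Extending it by reflections, we obtain $\Phi_s=f_s(\tau)\theta_n\in\mathcal X$. Let $a(V)$ and $b(V)$ be the coefficients of $1$ and $\theta_n$ in the expansion of $V(0,\cdot)$. Consider the system
\begin{equation}\label{2.3}
F(V,\ell)=\beta\Phi_s,\qquad a(V)=s,\qquad b(V)=\ep
\end{equation}
for the unknowns $(V,\ell,\beta)$, with parameters $(s,\ep)$. For $\ep=0$ it has the solution $(V_s,\ell_s,0)$.

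At $s=s_*$ the linearization of \eqref{2.3} is a Fredholm operator of index zero from $\mathcal X\times\R^2$ to $\mathcal Y\times\R^2$. Let $(\dot V,\dot\ell,\dot\beta)$ be in its kernel. The components of $\dot V$ of degree $j\ge2$ vanish by Lemma \ref{L2.2}(a), since $j(j+N-1)\ge2n$. In degree one, pairing the equation with $f_{s_*}$ gives $\dot\beta=0$. This component is then a multiple of $\Phi_{s_*}$, and it vanishes because $b(\dot V)=0$. The component $f$ of degree zero has $f(0)=f'(0)=0$. It satisfies the same linear differential equation and initial conditions as $\dot\ell\,\p_\ell[w_{s_*}(\ell\tau)]$ at $\ell=\ell_{s_*}$, so
$$
f(\tau)=\dot\ell\,\tau\,w_{s_*}'(\ell_{s_*}\tau).
$$
Now $0=f'(1)=\dot\ell\,\ell_{s_*}w_{s_*}''(\ell_{s_*})$ gives $\dot\ell=0$ and $f=0$. The linearization is therefore invertible.

By the implicit function theorem, \eqref{2.3} has a solution $(V,\ell,\beta)(s,\ep)$ depending smoothly on $(s,\ep)$ near $(s_*,0)$, with $\beta(s,0)=0$. The triple $(\Phi_s,0,\lambda(s))$ solves the system obtained by differentiating \eqref{2.3} in $\ep$ at $\ep=0$. Hence $\beta(s,\ep)/\ep\to\lambda(s)$ as $\ep\to0$. Fix $s',s''$ near $s_*$ with $\lambda(s')\lambda(s'')<0$. For every small $\ep>0$ there is then an $s$ between them with $\beta(s,\ep)=0$. We obtain a periodic solution $v_\ep$ of \eqref{1.2}, which is non-radial since $b(V)=\ep\neq0$.

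Let $I_v(t)$ be the squared length of the mean of $n\,v(t,\theta)\theta$ over $\Sp^N$. The set of critical values of $I_v$ depends only on the equivalence class of $v$, and it has measure zero by Sard's theorem. Since $I_{v_\ep}$ is even, $\ep^2=I_{v_\ep}(0)$ is one of its critical values. So the $v_\ep$ fall into uncountably many classes.

{\it Case 2: $\ga>(n-2)/4$.} Apply Theorem \ref{T1.2}(i), proved below, with $e^{tA}$ the rotation through the angle $at$ in the $(x_1,x_2)$-plane, $0<a<a_0$. The solution is non-radial, and its least period in $t$ is $2\pi/(ja)$ for some integer $j\ge1$. So each equivalence class arises from at most countably many values of $a$.
\end{proof}

\subsection{Proof of Theorem \ref{T1.2}}

Let $X(\theta)=A\theta$. This is a Killing field on $\Sp^N$, with $|X|\le\|A\|$. In this subsection $\na$ and $\Delta$ act on $\Sp^N$. The function \eqref{1.3} solves \eqref{1.2} if and only if
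\begin{equation}\label{2.4}
-\Delta\omega-X^2\omega+\La\omega=\omega^p,\qquad\omega>0\quad\mbox{on }\Sp^N .
\end{equation}

\begin{proof}[Proof of (i)]
Write $\p_\phi=x_1\p_2-x_2\p_1$ and
$$
R_a(\omega)=\|\omega\|_q^{-2}\int_{\Sp^N}\big(|\na\omega|^2+a^2(\p_\phi\omega)^2+\La\omega^2\big).
$$
Let $e_0$ be the infimum of $R_0$ over $H^1(\Sp^N)\setminus\{0\}$, and $e_1$ its infimum over even functions. Both are attained, since $q$ is subcritical on $\Sp^N$.

We claim that $e_0<e_1$. Otherwise $e_0$ has a positive even minimizer $\omega$, and we use the reflection argument of Lopes \cite{Lo}. Every hyperplane through the origin bisects both integrals in $R_0(\omega)$. Reflecting one half of $\omega$ thus gives another minimizer, which must be smooth. So the normal derivative of $\omega$ vanishes on every such hyperplane, and $\omega$ is constant. But the second variation of $R_0$ at a constant, in the direction $\theta_1$, has the sign of $N-\mu<0$. This proves the claim.

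Let $a_0^2=e_1/e_0-1$ and $0<\|A\|<a_0$. In suitable orthonormal coordinates, $X=a\p_\phi$ on functions of $(\theta_1,\theta_2)$, where $0<a\le\|A\|$. These are the functions invariant under the group $O(n-2)$ acting on the remaining variables. Minimizing $R_a$ among them gives, after multiplication by a constant, a solution $\omega$ of \eqref{2.4}. By symmetrization, $e_0$ is attained by a function of $\theta_1$ alone. Hence
$$
R_0(\omega)\le R_a(\omega)\le(1+a^2)e_0<e_1,
$$
and $\omega$ is not even. If $X\omega\equiv0$, then $\omega$ would be invariant under $SO(2)\times O(n-2)$, which contains $-I$. So $X\omega\not\equiv0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $P=\omega^{-1/m}$ and $\l f\r=\int_{\Sp^N}fP^{-N}$. Put
$$
h=\Delta P,\quad h_X=X^2P,\quad G=\frac{|\na P|^2}P,\quad G_X=\frac{(XP)^2}P .
$$
Equation \eqref{2.4} reads
$$
h+h_X-\frac n2(G+G_X)+\frac\mu2P=\frac1{mP}.
$$
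Integration by parts gives $\l P^{-1}(h-nG)\r=0$ and $\l P(h-nG)\r=-2\l|\na P|^2\r$. Therefore
\begin{equation}\label{2.5}
\mu\l|\na P|^2\r=\big\l(h-\tfrac n2G)(h-nG)\big\r+\big\l(h_X-\tfrac n2G_X)(h-nG)\big\r=:I_1+I_2 .
\end{equation}

Let $H$ be the trace-free Hessian of $P$ and $Z=H(\na P,\na P)/P$. Integrating the divergences of $P^{-n}|\na P|^2\na P$ and of $P^{-N}(\na^2P\,\na P-h\na P)$, we find
\begin{align*}
\tfrac{N+2}N\l hG\r&=\l nG^2-2Z\r,\\
\l h^2\r&=\big\l\tfrac N{N-1}|H|^2+N|\na P|^2-\tfrac{N^2}{N-1}Z+NhG\big\r .
\end{align*}
Since $|Z|\le\sqrt{(N-1)/N}\,|H|G$, it follows that
\begin{align}
I_1-N\l|\na P|^2\r&=\Big\l\frac N{N-1}|H|^2-\frac{3N}{(N+2)(N-1)}Z+\frac{N+1}{N+2}G^2\Big\r\nonumber\\
&\ge\Big(\frac{N+1}{N+2}-\frac9{4(N+2)^2}\Big)\l G^2\r\ge\frac{39}{64}\l G^2\r .\label{2.6}
\end{align}

Next put $B=\na(XP)$ and $b=(XP)\na P/P$, so that $|b|^2=GG_X$. The field $X$ is divergence free, commutes with $\Delta$, and satisfies $X|\na P|^2=2B\cdot\na P$. Integration by parts then gives
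$$
\l h_XG\r=\l hG_X\r=\l n|b|^2-2B\cdot b\r,\qquad
\l hh_X\r=\l|B|^2-NB\cdot b+NhG_X\r .
$$
Hence $I_2=\l|B|^2+B\cdot b-h_XG\r$. Now $h_X=B\cdot X$ and $b\cdot GX=|b|^2$, so
\begin{equation}\label{2.7}
I_2\ge-\tfrac14\l|b-GX|^2\r=-\tfrac14\l G^2|X|^2-|b|^2\r\ge-\tfrac14\|A\|^2\l G^2\r .
\end{equation}
If $\|A\|\le3/2$, then \eqref{2.5}--\eqref{2.7} yield $(\mu-N)\l|\na P|^2\r\ge\frac3{64}\l G^2\r$. As $\mu\le N$, $P$ is constant.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that $v_j(t,\theta)=\omega_j(e^{tA_j}\theta)$ are non-constant solutions, with $\ga_j\downarrow0$. Each $v_j$ is constant along the curves $t\mapsto(t,e^{-tA_j}\theta)$, so it has no strict local maximum. By Lemma \ref{L2.1} the $v_j$ are uniformly bounded, and a subsequence converges in $C^2_{loc}$ to some $v$.

The number $\max_\theta v_j(t,\theta)$ is independent of $t$, and it is at least $\La_j^{1/(p-1)}$ by the maximum principle. So $v$ solves \eqref{1.2} with $\ga=0$, and $\max_\theta v(t,\theta)$ is a positive constant. By \cite{CGS}, $v$ is independent of $\theta$, hence constant. It follows that $p\,\omega_j^{p-1}-\La_j\to(p-1)m^2=N-1$ uniformly. Let $\xi_j$ be $\omega_j$ minus its mean. Testing \eqref{2.4} with $\xi_j$ gives
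$$
N\int\xi_j^2\le\int|\na\xi_j|^2\le(N-1+o(1))\int\xi_j^2 .
$$
Thus $\xi_j=0$ for large $j$, a contradiction.
\end{proof}

\section{\bf Finite energy solutions}

\subsection{Some preliminary results for $n\ge4$}

Fix $n\ge4$ and $\ga>0$. For $v\in H^1(M)\setminus\{0\}$ put
$$
Q_0(v)=\int_M(|\na v|^2+m^2v^2),\qquad Q(v)=Q_0(v)+\ga\|v\|_2^2,\qquad J(v)=\frac{Q(v)}{\|v\|_q^2}.
$$
In terms of the corresponding function $u$ on $\R^n$,
$$
Q_0(v)=\int|\na u|^2,\qquad\|v\|_2^2=\int|x|^{-2}u^2,\qquad\|v\|_q=\|u\|_q .
$$
For $k\ge2$ let $S_k=k^{2/n}S$. Let $K$ be the closed convex cone of non-negative $v\in H^1(M)$ which are even in $t$, non-increasing in $|t|$, and invariant under ${\mathbb Z}_k\times O(n-2)$. Here ${\mathbb Z}_k$ rotates the $(\theta_1,\theta_2)$-plane, and $O(n-2)$ acts on the other variables. Since $n\ge4$, every orbit of these symmetries has at least $k$ points. The orbits with exactly $k$ points lie on the circle $\{t=0,\ \theta_3=\dots=\theta_n=0\}$.

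Let $v_j\in K$ and $v_j\rightharpoonup v$ in $H^1(M)$. By monotonicity, $\int_{R<|t|<R+1}v_j^q\le C/R$. Summing the Sobolev inequality over such pieces gives $\int_{|t|>R}v_j^q\le CR^{-2/n}$. By the concentration-compactness lemma of Lions \cite{Li}, along a subsequence we therefore have
\begin{equation}\label{3.1}
v_j^q\rightharpoonup v^q+\sum_i\nu_i\delta_{y_i},\qquad
|\na v_j|^2\rightharpoonup\eta\ge S\sum_i\nu_i^{2/q}\delta_{y_i}
\end{equation}
as measures, and no part of $\int v_j^q$ is lost at infinity. Atoms in the same orbit have the same mass $\nu_i>0$.

The first lemma is a local sharp Sobolev inequality in the spirit of \cite{LR}.

\begin{Lemma}\label{L3.1}
For each $k\ge2$ there is $\delta>0$ such that $Q(v)\ge S_k+\frac\ga2\|v\|_2^2$ for all $v\in K$ with $\|v\|_q=1$ and $\|v\|_2\le\delta$.
\end{Lemma}

\begin{proof}
Otherwise there are $v_j\in K$ with $\|v_j\|_q=1$, $\|v_j\|_2\to0$ and
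\begin{equation}\label{3.2}
Q_0(v_j)<S_k-\tfrac\ga2\|v_j\|_2^2 .
\end{equation}
In \eqref{3.1} we then have $v=0$, $\sum\nu_i=1$, $\nu_i\le1/k$ and $\sum\nu_i^{2/q}\le k^{2/n}$. Since $\nu_i^{2/q}=\nu_i^{1-2/n}$, this forces exactly $k$ atoms, forming one orbit. We pass to the functions $u_j$ on $\R^n$, which concentrate at points $y_1,\dots,y_k$ of the unit circle. Let
$$
\Psi=\sum_i|x-y_i|^{2-n},\qquad\rho=\Psi^{-1/2}.
$$
Since $-\Delta\sqrt\Psi=\rho^{-2}|\na\rho|^2\sqrt\Psi$ away from the $y_i$, we have the Hardy inequality
\begin{equation}\label{3.3}
\int|\na w|^2\ge\int\frac{|\na\rho|^2}{\rho^2}w^2,\qquad w\in D^{1,2}(\R^n).
\end{equation}
Fix $\rho_1>0$ so small that $\{\rho\le\rho_1\}$ lies in $k$ disjoint balls, centred at the $y_i$, of radius less than $1/2$. In the $i$-th ball,
$$
|\na\rho|\le C|x-y_i|^{(n-4)/2}\le C,
$$
because $n\ge4$.

Given $\ep>0$, choose $\rho_0$ so that $y(\rho)=\ep\log(\rho/\rho_0)$ satisfies $y(\rho_1)=1/\rho_1$. Define $\chi=0$ for $\rho\le\rho_0$, $\chi=\pi/2$ for $\rho\ge\rho_1$, and $\chi=2\arctan(\rho y)$ in between. On $\{\rho_0<\rho<\rho_1\}$,
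$$
\Big(\frac{d\chi}{d\rho}\Big)^2-\frac{\sin^2\chi}{\rho^2}
=\frac{4\big((y+\ep)^2-y^2\big)}{(1+\rho^2y^2)^2}\le4\ep\Big(\frac2{\rho_1}+\ep\Big).
$$
So we can fix $\ep$ such that, on this set,
\begin{equation}\label{3.4}
|\na\chi|^2\le\frac{|\na\rho|^2}{\rho^2}\sin^2\chi+\frac\ga{4|x|^2}.
\end{equation}
Put $u_j'=u_j\cos\chi$ and $u_j''=u_j\sin\chi$. Then
$$
Q_0(v_j)=\int|\na u_j'|^2+\int|\na u_j''|^2-\int|\na\chi|^2u_j^2 .
$$
The function $u_j'$ is a sum of $k$ congruent functions with disjoint supports, so $\int|\na u_j'|^2\ge S_k\|u_j'\|_q^2$. Since $u_j\to0$ in $L^q(\{\rho>\rho_0\})$, the H\"older and Sobolev inequalities give
$$
\|u_j'\|_q^2\ge\|u_j'\|_q^q\ge1-\frac q2\int u_j^q\sin^2\chi\ge1-o(1)\int|\na u_j''|^2 .
$$
Now use \eqref{3.3} for $u_j''$, then \eqref{3.4} and the boundedness of $|x||\na\rho|/\rho$ on $\{\rho_0<\rho<\rho_1\}$. We obtain $Q_0(v_j)\ge S_k-(\frac\ga4+o(1))\|v_j\|_2^2$, which contradicts \eqref{3.2}.
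\end{proof}

Let $e_1,\dots,e_k$ be the consecutive $k$-th roots of unity in the $(\theta_1,\theta_2)$-plane. For $0<\ep\le1/k$ put
$$
U_i=\Big(\frac{n(n-2)}4\Big)^{m/2}\Big(\frac{\ep}{\sqrt{1+\ep^2}\cosh t-\theta\cdot e_i}\Big)^m,\qquad V_\ep=\sum_{i=1}^kU_i\in K .
$$
Each $U_i$ corresponds to a bubble, so $-\Delta U_i+m^2U_i=U_i^p$ and $\int U_i^q=\sigma$.

\begin{Lemma}\label{L3.2}
For all large $k$ we have $\sup_\ep J(V_\ep)<S_{k+1}$ and $J(V_{1/k})<S_k$. Moreover $\|V_\ep\|_2/\|V_\ep\|_q\to0$ and $\limsup J(V_\ep)\le S_k$ as $\ep\to0$.
\end{Lemma}

\begin{proof}
Here $C$ and $c_1$ denote positive constants independent of $k$ and $\ep$. We have $Q_0(V_\ep)=\sum_i\int U_i^pV_\ep\ge k\sigma$. As in Bahri and Coron \cite{BC}, H\"older's inequality with the weights $U_i/V_\ep$, whose sum is $1$, gives
$$
Q_0(V_\ep)=\sum_i\int\frac{U_i}{V_\ep}\,U_i^{p-1}V_\ep^2\le\Big(k\int\frac{U_1}{V_\ep}U_1^q\Big)^{2/n}\|V_\ep\|_q^2 .
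$$
On the ball of radius $\ep$ about $(0,e_1)$, $U_1$ is comparable to $\ep^{-m}$ and $U_2\ge c_1(\ep k^2)^m$. Thus $1-U_1/V_\ep\ge c_1(k\ep)^{n-2}$ on this ball. After decreasing $c_1$,
\begin{equation}\label{3.5}
\big(Q_0(V_\ep)/\|V_\ep\|_q^2\big)^{n/2}\le k\sigma\big(1-c_1(k\ep)^{n-2}\big).
\end{equation}
Since $n\ge4$, we have $\int U_1^2\le C\ep^2|\log\ep|\le Ck^{-3/2}$. The bound $U_i\le C\ep^m(\cosh t-\theta\cdot e_i)^{-m}$ gives $\int U_1U_i\le C\ep^{n-2}|e_1-e_i|^{3-n}$ for $i\ne1$. Also $\sum_{i\ne1}|e_1-e_i|^{3-n}\le Ck^{n-3}\log k$. Hence
$$
\frac{\|V_\ep\|_2^2}{Q_0(V_\ep)}\le Ck^{-3/2}+C(k\ep)^{n-2}\,\frac{\log k}k .
$$
Together with \eqref{3.5}, this gives, for large $k$,
$$
J(V_\ep)^{n/2}\le k\sigma\big(1+Ck^{-3/2}-\tfrac12c_1(k\ep)^{n-2}\big).
$$
The first two assertions follow. The others follow from \eqref{3.5}, since $\|V_\ep\|_2\to0$ as $\ep\to0$ and $\|V_\ep\|_q^q\ge k\sigma$.
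\end{proof}

\subsection{Proof of Theorem \ref{T1.3}(i): A mountain pass argument}

Fix a large $k$, and let $\delta$ be given by Lemma \ref{L3.1}. By Lemma \ref{L3.2} there is $\ep_0$ with $\|V_{\ep_0}\|_2<\delta\|V_{\ep_0}\|_q$ and $J(V_{\ep_0})<S_k+\frac\ga2\delta^2$. Since $J(V_{1/k})<S_k$, Lemma \ref{L3.1} gives $\|V_{1/k}\|_2>\delta\|V_{1/k}\|_q$. Let $d$ be the infimum of $\max J$ over all continuous paths in $K\setminus\{0\}$ from $V_{\ep_0}$ to $V_{1/k}$. Every such path meets the set $\{\|v\|_2=\delta\|v\|_q\}$, so
\begin{equation}\label{3.6}
\max\{S_k,\,J(V_{\ep_0}),\,J(V_{1/k})\}<S_k+\tfrac\ga2\delta^2\le d<S_{k+1}.
\end{equation}

{\it Step 1. A Palais--Smale sequence in $K$.} Define
$$
Tv=J(v)\,(-\Delta+\La)^{-1}\big(v/\|v\|_q\big)^p .
$$
The Green function of $-\Delta+\La$ is the Laplace transform of the product of the heat kernels of $\R$ and $\Sp^N$. It is therefore positive, invariant under isometries, and decreasing in $|t-t'|$. So $T$ maps $K\setminus\{0\}$ continuously into itself.

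Let $\|v\|_q=1$, $J=J(v)$, $D=Q(Tv-v)$ and $v_\tau=v+\tau(Tv-v)$ for $0\le\tau\le1$. The functions $Tv-v$ and $v$ are $Q$-orthogonal. Hence $Q(v_\tau)=J+\tau^2D$ and $\|v_\tau\|_q\ge\int v^pv_\tau=1+\tau D/J$, so that
\begin{equation}\label{3.7}
J(v_\tau)\le\frac{J^2}{J+\tau D}.
\end{equation}
Suppose that $D$ is bounded away from zero when $J$ is near $d$. By \eqref{3.7}, $T$ then maps $\{J\le d+\ep'\}$ into $\{J\le d-\ep'\}$ for some $\ep'>0$. Apply $T$ to a path on which $J\le d+\ep'$, and reconnect the end points by scalar multiplication and the segments $v_\tau$. By \eqref{3.6} and \eqref{3.7}, $J<d$ on the new path, which is impossible. Thus, after rescaling, there is a bounded sequence $v_j\in K$ with
$$
-\Delta v_j+\La v_j-v_j^p\to0\ \mbox{ in }H^{-1},\qquad
\int v_j^q\to d^{n/2}\in\big(k\sigma,(k+1)\sigma\big).
$$

{\it Step 2. Compactness.} Apply \eqref{3.1}. The weak limit $v\ge0$ satisfies $-\Delta v+\La v=v^p$. By the Sobolev inequality, either $v=0$ or $\int v^q\ge\sigma$. Testing with $v_j$ times cut-off functions gives $\eta(\{y_i\})=\nu_i$, so $\nu_i\ge\sigma$.

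Suppose that there are atoms. There are then at least $k$ of them. Since $d^{n/2}<(k+1)\sigma$, there are exactly $k$, and $v=0$. Each atom has mass $d^{n/2}/k\in(\sigma,2\sigma)$. Pass to $\R^n$, and multiply $u_j$ by a cut-off function supported in a small ball $B$ about $y_1$. We get $z_j\rightharpoonup0$ in $H^1_0(B)$ with $\Delta z_j+z_j^p\to0$ in $H^{-1}(B)$ and $\int z_j^q\to d^{n/2}/k$.

By Struwe's global compactness theorem \cite{St}, this limit is a finite sum of numbers $\int|U|^q$, where each $U\in D^{1,2}(\R^n)$ is a non-zero solution of $-\Delta U=|U|^{p-1}U$. Such a number equals $\sigma$ if $U$ has one sign, and is at least $2\sigma$ otherwise. This is a contradiction.

So there are no atoms, and $\int v^q=d^{n/2}$. By elliptic regularity and the maximum principle, $v$ is smooth and positive. The only radial solutions in $H^1(M)$ are the translates of $W$. Hence $v$ is non-radial as soon as $k\sigma\ge\int_MW^q$. \qed

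\subsection{Proof of Theorem \ref{T1.3}(ii)}

Now $n=3$, $p=5$ and $\La=\alpha^2/4$, where $\alpha^2=1+4\ga$. The function in the theorem corresponds to $W$, so we have to prove radial symmetry. We write $\na_\theta$ for the gradient along $\Sp^2$, and a bar for the mean over $\Sp^2$.

A solution $v\in H^1(M)$ of \eqref{1.2} tends to zero as $|t|\to\infty$, by local regularity. After a translation, it is even in $t$ and non-increasing in $|t|$. This is proved by moving planes in the $t$ direction; see Catrina and Wang \cite{CW}.

Suppose that $v_j$ are non-radial solutions of this kind, with $0<\ga_j\le1/100$ and $\ga_j\to0$. Then $1<\alpha_j\le1.02$. We often omit the index $j$. All constants below are independent of $j$.

\medskip
{\it Step 1. Estimates on the ends.} We claim that
\begin{equation}\label{3.8}
\Big|\na\log v+\frac\alpha2\,\p_t\Big|+|\na^2\log v|\le Ce^{-0.9t}\quad\mbox{for }t\ge1 .
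\end{equation}
By monotonicity and Lemma \ref{L2.1}, $v\le C$ for $t\ge1/2$. The Harnack inequality and Schauder estimates give $C^{-1}\bar v\le v\le C\bar v$ and $|\na v|+|\na^2v|\le Cv$ for $t\ge1$.

Fix $\ep$ with $5\ep^4=1/10$. There is $R\ge1$, independent of $j$, such that $v\le\ep$ for $t\ge R$. If not, then along a subsequence $\max_\theta v_j(t_j,\theta)=\ep$ for some $t_j\to\infty$. The translates $v_j(\cdot+t_j,\cdot)$ then subconverge to a solution of \eqref{1.2} with $\ga=0$ which is non-increasing in $t$ on all of $M$. By \cite{CGS} and the list of radial solutions, this limit is the constant $2^{-1/2}$. But $\ep\ne2^{-1/2}$.

For $t\ge R$ we have $0.23\,\bar v\le\bar v''\le\La\bar v$. By comparison,
\begin{equation}\label{3.9}
e^{-0.51(t-R)}\le\bar v(t)/\bar v(R)\le e^{-0.47(t-R)} .
\end{equation}
Let $Y$ be one of the three fields $x_i\p_l-x_l\p_i$. Then $w=Yv$ satisfies $-\Delta w+\La w=5v^4w$ and $\bar w=0$. The first non-zero eigenvalue of $\Sp^2$ is $2$. So the bounded function $y(t)=\|w(t,\cdot)\|_{L^2(\Sp^2)}$ satisfies $y''\ge2.15\,y$ wherever $y>0$ and $t\ge R$. By comparison and local elliptic estimates,
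\begin{equation}\label{3.10}
|w|+|\na w|\le C\,y(R)\,e^{-1.46t}\quad\mbox{for }t\ge R+1 .
\end{equation}
Since $y(R)\le C\bar v(R)$, \eqref{3.9} and \eqref{3.10} give $|\na_\theta v|+|\na\na_\theta v|\le Cve^{-0.9t}$. Moreover
$$
\bar v'(t)+\frac\alpha2\bar v(t)=\int_t^\infty e^{\alpha(t-\tau)/2}\,\overline{v^5}(\tau)\,d\tau=O(\bar v(t)^5).
$$
Hence $v_t/v=-\alpha/2+O(e^{-0.9t})$. The equation then gives $(\log v)_{tt}=O(e^{-0.9t})$, and \eqref{3.8} follows. In particular,
\begin{equation}\label{3.11}
C^{-1}\le e^{\alpha|t|/2}\,v/\bar v(1)\le C\quad\mbox{for }|t|\ge1 .
\end{equation}

\medskip
{\it Step 2. Two identities.} The function $P=v^{-2}$ satisfies
$$
P\Delta P-\tfrac32|\na P|^2+\tfrac12\alpha^2P^2=2 .
$$
Let $g$ be the metric of $M$, and put
$$
H=\na^2P-\tfrac13(\Delta P)g,\qquad E=H-\alpha^2P\big(dt^2-\tfrac13g\big).
$$
Differentiating the equation gives $P\na\Delta P=3H\na P-\alpha^2P\na P$. By the Ricci identity, $\dv H=\frac23\na\Delta P+\na_\theta P$. Therefore
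\begin{equation}\label{3.12}
\dv(P^{-2}E)=(1-\alpha^2)P^{-2}\na_\theta P=-4\ga P^{-2}\na_\theta P .
\end{equation}
By \eqref{3.8}, $|E|\le CPe^{-0.9|t|}$ for $|t|\ge1$.

We test \eqref{3.12} with two vector fields. The first is $\xi=\varphi\na P-\varphi'P\p_t$, where $\varphi=\cosh\alpha t$. The symmetric part of $\na\xi$ is $\varphi(\na^2P-\alpha^2P\,dt^2)$, whose trace-free part is $\varphi E$. By \eqref{3.8}, $|\xi|\le C\varphi Pe^{-0.9|t|}$ for $|t|\ge1$. So the boundary terms at $|t|=T$ are $O(e^{(\alpha-1.8)T})$, and we obtain
\begin{equation}\label{3.13}
\int_M\varphi\,\frac{|E|^2}{P^2}=4\ga\int_M\varphi\,|\na_\theta\log P|^2 .
\end{equation}
The second is the conformal Killing field $\cosh t\,\na_\theta(e\cdot\theta)-\sinh t\,(e\cdot\theta)\p_t$, where $e\in\R^3$. The boundary terms vanish in the limit, by \eqref{3.11}. Dividing by $\ga$ and integrating by parts on $\Sp^2$, we obtain
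\begin{equation}\label{3.14}
\int_\R\cosh t\,\Big(\int_{\Sp^2}v^2\,(e\cdot\theta)\,d\theta\Big)dt=0\quad\mbox{for all }e\in\R^3 .
\end{equation}
By \eqref{3.8} and \eqref{3.11}, the inner integral is at most $C|e|\,\bar v(1)^2e^{-1.9|t|}$ in absolute value for $|t|\ge1$.

\medskip
{\it Step 3. There is no concentration.} Multiplying \eqref{1.2} by $\zeta^2/v$, where $\zeta(t)$ is a cut-off function, gives $\int_{|t|\le1}|\na\log v|^2\le C$. With \eqref{3.8}, this bounds the integral on the right of \eqref{3.13}. Hence
\begin{equation}\label{3.15}
\|E/P\|_{L^2(M)}^2\le C\ga .
\end{equation}
Put $\tilde P_j=\bar v_j(1)^2P_j$. By \eqref{3.8} and \eqref{3.11}, $\tilde P_j$ is bounded in $C^2$ on compact subsets of $\{|t|\ge1\}$. By monotonicity, $\tilde P_j\le C$ on $\{|t|\le1\}$. The tensors $E$ and $H$ are linear in $P$. Writing $\tilde E_j,\tilde H_j$ for those of $\tilde P_j$, we see from \eqref{3.15} that $\tilde E_j\to0$ in $L^2_{loc}$ and that $\tilde H_j$ is bounded in $L^2_{loc}$. Bochner's formula on $\{|t|\le1\}$, whose boundary terms are bounded, gives
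$$
\frac23\int_{|t|\le1}(\Delta\tilde P_j)^2\le\int_{|t|\le1}\big(|\tilde H_j|^2+\tilde P_j^2|\na\log P_j|^2\big)+C\le C .
$$
So $\tilde P_j$ is bounded in $H^2_{loc}(M)$. Since $\dim M=3$, a subsequence converges locally uniformly to some $P_\infty\ge0$. The limit is even in $t$, and it is not identically zero by \eqref{3.11}.

The trace-free part of $\na^2P_\infty-P_\infty dt^2$ vanishes. Its mixed components show that $P_\infty$ is the sum of a function of $t$ and a function of $\theta$. Its spherical components show that the latter is affine. The remaining component gives $\p_t^2P_\infty-P_\infty=\frac12\Delta_{\Sp^2}P_\infty$. Therefore
$$
P_\infty=a\cosh t+e\cdot\theta,\qquad a>0,\quad|e|\le a .
$$
Use \eqref{3.14} with the vector $-e$, divided by $\bar v_j(1)^2$. On $\{|t|\ge1\}$ we pass to the limit by dominated convergence in $t$. On $\{|t|\le1,\ e\cdot\theta\ge0\}$, where $P_\infty\ge a$, we use uniform convergence. On the rest of $M$ we use Fatou's lemma. The result is
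$$
\int_\R\cosh t\,\Big(\int_{\Sp^2}\frac{-e\cdot\theta}{a\cosh t+e\cdot\theta}\,d\theta\Big)dt\le0 .
$$
If $e\ne0$, pairing $\theta$ with $-\theta$ shows that the inner integral is positive. Hence $e=0$.

Now $v_j=\bar v_j(1)\tilde P_j^{-1/2}$. The factor $\bar v_j(1)$ is bounded above by Step 1. It is bounded away from zero because $\max v_j\ge\La_j^{1/4}$. So $v_j\le Ce^{-|t|/2}$ on $M$, and a subsequence converges in $C^2_{loc}$ to a positive multiple of $\cosh^{-1/2}t$. By the equation, this limit is $v_\infty=(3/4)^{1/4}\cosh^{-1/2}t$.

\medskip
{\it Step 4. Conclusion.} Passing to a subsequence, we find a field $Y$ as in Step 1 with $Yv_j\not\equiv0$ for all $j$. Let $w_j=Yv_j/\|Yv_j\|_\infty$. By \eqref{3.10}, $|w_j|\le Ce^{-1.46|t|}$. So a subsequence converges to some $w\not\equiv0$, which satisfies the same bound, $\bar w=0$ and
$$
-\Delta w+\tfrac14w=\tfrac{15}4\cosh^{-2}t\;w .
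$$
On $\R$, the operator $-d^2/dt^2+\frac14-\frac{15}4\cosh^{-2}t$ has the positive eigenfunction $\cosh^{-3/2}t$, so its lowest eigenvalue is the corresponding value $-2$. Expanding in spherical harmonics, we conclude that $w=(e'\cdot\theta)\cosh^{-3/2}t$ for some $e'\neq0$.

The function $Y(e'\cdot\theta)$ is again linear in $\theta$. By \eqref{3.14} and an integration by parts on $\Sp^2$,
$$
\int_M v_jw_j\,(e'\cdot\theta)\cosh t=0 .
$$
The integrand is $O(e^{-0.9|t|})$, uniformly in $j$. Letting $j\to\infty$ gives $\int_M(e'\cdot\theta)^2\cosh^{-1}t=0$. This contradiction completes the proof. \qed

\end{document}
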